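\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ns}{\mathcal{N}_s}
\newcommand{\Hs}{\mathcal{H}^s_0(\Omega)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of symmetry under a nonlocal Neumann condition]{A short proof of symmetry for fractional Dirichlet problems with a nonlocal Neumann condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gatti, Scheuer and Weth showed that a bounded regular open set whose closure has positive reach is a ball if the nonlocal normal derivative of its fractional torsion function is constant on a nearby outer parallel surface. We give a short, self-contained proof of this theorem. It uses the midpoints of chords of the parallel surface, and needs neither the regularity of that surface nor an analysis of contact points.

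The same computation gives a linear stability estimate, where the original estimates were of H\"older type. Both results extend to semilinear equations.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge1$, $s\in(0,1)$ and a non-empty bounded open set $\Omega\subseteq\R^n$. For $t>0$ write
\[
d(x)\coloneqq\dist(x,\Omega),\qquad \Gamma_t\coloneqq\{x\in\R^n\mid d(x)=t\}.
\]
This note concerns the fractional torsion problem
\begin{equation}\label{eq:torsion}
\begin{cases}
(-\Delta)^s u=1 & \text{in }\Omega,\\
u=0 & \text{in }\R^n\setminus\Omega,
\end{cases}
\end{equation}
together with the requirement that
\begin{equation}\label{eq:over}
\Ns u\ \text{ is constant on }\Gamma_t .
\end{equation}
The operator
\[
\Ns u(x)\coloneqq c_{n,s}\int_\Omega\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy,\qquad x\in\R^n\setminus\overline\Omega,
\]
is the nonlocal normal derivative of Dipierro, Ros-Oton and Valdinoci~\cite{drov}, and $c_{n,s}>0$ is the normalizing constant of $(-\Delta)^s$.

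The model for such questions is the theorem of Serrin~\cite{serrin}, by which balls are the only smooth bounded domains whose classical torsion function has constant normal derivative. Fall and Jarohs~\cite{fj} proved its fractional version. Solutions that are constant on an inner parallel surface were studied by Ciraolo, Magnanini and Sakaguchi~\cite{cms} for the Laplacian, and by Ciraolo, Dipierro, Poggesi, Pollastro and Valdinoci~\cite{cdppv} for $(-\Delta)^s$.

Problem \eqref{eq:torsion}--\eqref{eq:over} was introduced by Gatti, Scheuer and Weth~\cite{gsw}. Recently, Akbayir~\cite{akb} extended their symmetry theorem to other kernels and, under different hypotheses, to large~$t$. That work builds on the moving plane argument of~\cite{gsw}, and we do not treat its extensions here. Our aim is to simplify the proof of the original theorem.

\subsection{Symmetry results.}

The set $\Omega$ is \emph{regular open} if it is the interior of $\overline\Omega$. The \emph{reach} $r_\Omega\in[0,+\infty]$ of $\overline\Omega$, in the sense of Federer~\cite{federer}, is the supremum of all $r\ge 0$ such that each $x$ with $d(x)<r$ has exactly one nearest point in $\overline\Omega$. The following is Theorem~1.1 of~\cite{gsw}.

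\begin{theorem}\label{th:main}
Let $\Omega\subseteq\R^n$ be bounded and regular open, and let $0<t<r_\Omega$. If the weak solution $u\in H^s(\R^n)$ of~\eqref{eq:torsion} satisfies~\eqref{eq:over}, then $\Omega$ is a ball.
\end{theorem}

In~\cite{gsw}, a hyperplane is moved through $\{d<t\}$ up to its critical position. Federer's theory shows that $\Gamma_t$ is of class $C^{1,1}$, so that the classical alternative~\cite[Section~5.2]{fraenkel} produces an interior touching point or a non-transversal intersection point. Tangent and normal cones are used to transfer the reflection property to~$\Omega$, and each kind of contact then requires its own computation. The same alternative is used in~\cite{akb}.

We also argue by reflection, but we place the hyperplane directly at the supremum of the heights of the midpoints of the chords of $\Gamma_t$ in a given direction. The intermediate value theorem shows that the part of $\Omega$ beyond this hyperplane is reflected into $\Omega$ (Lemma~\ref{lem:chord}). The difference quotient of $\Ns u$ vanishes on every chord, and it is an integral which passes to the limit whether or not the chords shrink to a point. This gives the symmetry of~$u$ in one computation. A second use of Lemma~\ref{lem:chord} identifies $\Omega$ as a ball.

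Thus the regularity of $\Gamma_t$, the contact alternative and the cones are not needed. Nor is any regularity or strict positivity of~$u$. Beyond the weak formulation of~\eqref{eq:torsion}, the proof uses two known facts, Lemmas~\ref{lem:comparison} and~\ref{lem:ball}, and we prove both.

Several ingredients have antecedents. For convex bodies, Brasco, Magnanini and Salani~\cite[Section~4]{bms} described the critical position by midpoints of chords and compared it with the center of mass. Lemma~\ref{lem:chord} replaces the inclusion lemma \cite[Lemma~3.1]{gsw}. Folding a nonlocal quantity into an integral of one sign is the mechanism of~\cite{gsw}, and earlier of the nonlocal Alexandrov theorem~\cite{cfsw,cfmn}. Difference quotients at a touching point occur in the stability estimates of \cite{cfmn} and \cite[Lemma~4.1]{gsw}.

The proof also gives the semilinear result, Theorem~1.2 of~\cite{gsw}, for
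\begin{equation}\label{eq:semilinear}
\begin{cases}
(-\Delta)^s u=f(u),\quad u>0 & \text{in }\Omega,\\
u=0 & \text{in }\R^n\setminus\Omega.
\end{cases}
\end{equation}

\begin{theorem}\label{th:semilinear}
Let $\Omega$ and $t$ be as in Theorem~\ref{th:main}, and let $f\colon[0,+\infty)\to\R$ be locally Lipschitz. If a weak solution $u\in H^s(\R^n)\cap L^\infty(\R^n)$ of~\eqref{eq:semilinear} satisfies~\eqref{eq:over}, then $\Omega$ is a ball.
\end{theorem}

\subsection{Stability results.}

Following~\cite{gsw}, put
\begin{gather*}
\rho(\Omega)\coloneqq\inf\{R-r\mid B_r(x)\subseteq\Omega\subseteq B_R(x),\ x\in\Omega\},\\
[\Ns u]_{\Gamma_t}\coloneqq\sup_{\substack{x,x'\in\Gamma_t\\ x\ne x'}}\frac{|\Ns u(x')-\Ns u(x)|}{|x'-x|}.
\end{gather*}
In that paper $\rho(\Omega)$ is bounded in terms of $[\Ns u]_{\Gamma_t}$ with exponent $1/(2+s)$ under an interior sphere condition, and with exponent $1/(2+2s)$ without it. Our computation gives exponent~$1$.

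\begin{theorem}\label{th:stability}
Let $\Omega$ and $t$ be as in Theorem~\ref{th:main}. Let $u$ be the weak solution of~\eqref{eq:torsion}, or a bounded weak solution of~\eqref{eq:semilinear} with $f$ locally Lipschitz. Then
\[
\rho(\Omega)\le\frac{4\,(\diam(\Omega)+t)^{n+2s+2}}{c_{n,s}\,(n+2s)\,\|u\|_{L^1(\Omega)}}\,[\Ns u]_{\Gamma_t}.
\]
\end{theorem}

\subsection{Structure of the paper.}

Section~\ref{sec:prelim} contains the two known lemmas, and Section~\ref{sec:symmetry} proves Theorem~\ref{th:main}. The remaining sections are not needed for that theorem. Section~\ref{sec:stability} treats stability for the torsion problem, and Section~\ref{sec:general} treats the semilinear equation.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weak solutions.}

Let $\Hs$ consist of the functions in $H^s(\R^n)$ that vanish a.e.\ outside $\Omega$. It is a Hilbert space with scalar product
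\[
\E(u,\phi)\coloneqq\frac{c_{n,s}}2\iint_{\R^n\times\R^n}\frac{(u(x)-u(y))(\phi(x)-\phi(y))}{|x-y|^{n+2s}}\,dx\,dy .
\]
The weak solution of~\eqref{eq:torsion} is the unique $u\in\Hs$ with $\E(u,\phi)=\int\phi$ for all $\phi\in\Hs$. For~\eqref{eq:semilinear}, the right-hand side is $\int f(u)\phi$.

Write $a^\pm\coloneqq\max\{\pm a,0\}$. The solution of~\eqref{eq:torsion} is not identically zero, and it is non-negative because $\int u^-=\E(u,u^-)\le0$. As $u$ vanishes outside $\Omega$,
\begin{equation}\label{eq:potential}
\Ns u(x)=-c_{n,s}\int_\Omega\frac{u(y)}{|x-y|^{n+2s}}\,dy\qquad\text{for }x\notin\overline\Omega .
\end{equation}

\subsection{Comparison under reflection.}

The next lemma is a case of the antisymmetric weak maximum principle~\cite[Proposition~3.1]{fj}. We prove it by the usual two-point rearrangement computation; compare~\cite{bt,jw}.

\begin{lemma}\label{lem:comparison}
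Let $H$ be an open half-space and $\sigma$ the reflection across $\partial H$. If $\sigma(\Omega\cap H)\subseteq\Omega$, then the solution of~\eqref{eq:torsion} satisfies $u\circ\sigma\ge u$ a.e.\ in $H$.
\end{lemma}

\begin{proof}
The function $v\coloneqq u\circ\sigma-u$ is odd with respect to $\sigma$. Let $\phi$ be the odd function equal to $v^-$ in $H$, so that $v+2\phi$ is odd and equals $|v|$ in $H$. For any odd $g$,
\[
\E(g,g)=c_{n,s}\iint_{H\times H}\left[\frac{(g(x)-g(y))^2}{|x-y|^{n+2s}}+\frac{(g(x)+g(y))^2}{|x-\sigma(y)|^{n+2s}}\right]dx\,dy .
\]
Passing from $g=v$ to $g=v+2\phi$ lowers the integrand by
\[
2\bigl(|v(x)v(y)|-v(x)v(y)\bigr)\kappa(x,y),\qquad
\kappa(x,y)\coloneqq\frac1{|x-y|^{n+2s}}-\frac1{|x-\sigma(y)|^{n+2s}}>0 .
\]
Hence $\phi\in H^s(\R^n)$, and expanding $\E(v+2\phi,v+2\phi)$ gives
\begin{equation}\label{eq:twopoint}
\E(v,\phi)+\E(\phi,\phi)=-2c_{n,s}\iint_{H\times H}v^+(x)\,\phi(y)\,\kappa(x,y)\,dx\,dy\le0 .
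\end{equation}
Since $u\ge0$, we have $\phi=0$ in $H\setminus\Omega$. The assumed inclusion then gives $\phi\in\Hs$. As $\phi$ is odd, $\E(v,\phi)=-2\E(u,\phi)=-2\int\phi=0$. So~\eqref{eq:twopoint} forces $\phi=0$.
\end{proof}

\subsection{Sets of positive reach.}

The reach enters only through the following property, known as $t$-convexity of $\overline\Omega$; see \cite[Proposition~1]{cfp}. The direct proof below is of a kind familiar from Motzkin's theorem on sets with unique nearest points.

\begin{lemma}\label{lem:ball}
Let $0<t<r_\Omega$. For every $z\notin\overline\Omega$ there is $p\in\R^n$ with $|p-z|<t\le d(p)$.
\end{lemma}

\begin{proof}
If $d(z)\ge t$, take $p=z$. Otherwise fix $\theta$ with $1-d(z)/t<\theta<1$, and let $p$ maximize $d(p)-\theta|p-z|$ over the compact set $\{d\le t\}$. Comparison with $z$ gives $\theta|p-z|\le d(p)-d(z)<\theta t$. Hence $|p-z|<t$ and $d(p)>0$.

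Suppose that $d(p)<t$. Let $q$ be the unique point of $\overline\Omega$ nearest to $p$, let $\nu\coloneqq(p-q)/|p-q|$, and let $q_h\in\overline\Omega$ be nearest to $p+h\nu$. By compactness and uniqueness, $q_h\to q$ as $h\to0^+$, so $\nu_h\coloneqq(p-q_h)/|p-q_h|\to\nu$. For small $h>0$ we get
\[
t>d(p+h\nu)\ge(p+h\nu-q_h)\cdot\nu_h\ge d(p)+h\,\nu\cdot\nu_h>d(p)+\theta h,
\]
which contradicts the choice of $p$.
\end{proof}

\section{Proof of symmetry for the torsion problem}\label{sec:symmetry}

Place the origin at the center of mass of $u$, so that
\begin{equation}\label{eq:center}
\int_\Omega y\,u(y)\,dy=0 .
\end{equation}
Given a unit vector $\omega$, an \emph{$\omega$-chord} is a pair $(x,x')$ of points of $\Gamma_t$ such that $x'-x$ is a positive multiple of $\omega$. Define
\[
\lambda(\omega)\coloneqq\sup\left\{\frac{x+x'}2\cdot\omega\;\middle|\;(x,x')\text{ is an $\omega$-chord}\right\}.
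\]
This is a real number, since $\Gamma_t$ is compact and meets every ray issuing from a point of~$\Omega$.

\begin{lemma}\label{lem:chord}
Let $y\in\Omega$, $z\notin\overline\Omega$ and $\omega\coloneqq(y-z)/|y-z|$. Then
\begin{equation}\label{eq:chord}
\frac{|y|^2-|z|^2}{2\,|y-z|}=\frac{y+z}2\cdot\omega<\lambda(\omega).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\omega=e_1$. Take $p$ from Lemma~\ref{lem:ball} and parametrize the line $p+\R e_1$ by the first coordinate. This line has the same distance from $y$ as from $z$. It therefore meets $B_t(z)$ and $B_t(y)$ in intervals
\[
(z_1-h,z_1+h)\ni p_1\qquad\text{and}\qquad(y_1-h,y_1+h)
\]
with the same $h>0$. On the second interval $d<t$. Since $d(p)\ge t$ and $p_1<z_1+h<y_1+h$, we must have $p_1\le y_1-h$. As $d\to+\infty$ at infinity, the intermediate value theorem gives points $x,x'\in\Gamma_t$ on the line with
\[
p_1\le x_1\le y_1-h\qquad\text{and}\qquad x_1'\ge y_1+h .
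\]
They form an $e_1$-chord, and $x_1+x_1'\ge p_1+y_1+h>z_1+y_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We claim that $\lambda(\omega)=0$ for every $\omega$. The theorem follows from this. Indeed, \eqref{eq:chord} then says that $|y|<|z|$ whenever $y\in\Omega$ and $z\notin\overline\Omega$. With $R\coloneqq\sup_{y\in\Omega}|y|$ we obtain $B_R(0)\subseteq\overline\Omega\subseteq\overline{B_R(0)}$, and taking interiors gives $\Omega=B_R(0)$.

To prove the claim, rotate so that $\omega=e_1$ and write $\lambda\coloneqq\lambda(e_1)$. Let $H_\mu\coloneqq\{y\mid y_1>\mu\}$, and let $\sigma_\mu$ be the reflection across $\partial H_\mu$. If $\mu\ge\lambda$ and $y\in\Omega\cap H_\mu$, then $\sigma_\mu(y)\in\overline\Omega$, since otherwise~\eqref{eq:chord} with $z=\sigma_\mu(y)$ would give $\mu<\lambda$. An open subset of $\overline\Omega$ lies in $\Omega$, so
\begin{equation}\label{eq:inclusion}
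\sigma_\mu(\Omega\cap H_\mu)\subseteq\Omega\qquad\text{for all }\mu\ge\lambda .
\end{equation}
By Lemma~\ref{lem:comparison},
\begin{equation}\label{eq:order}
u\circ\sigma_\lambda\ge u\qquad\text{a.e.\ in }H_\lambda .
\end{equation}

For an $e_1$-chord $(x,x')$ we have $|x'-y|^2-|x-y|^2=|x'-x|\,(x_1+x_1'-2y_1)$. Apply the fundamental theorem of calculus to $a\mapsto a^{-(n+2s)/2}$ in~\eqref{eq:potential}. This gives
\begin{equation}\label{eq:quotient}
\frac{\Ns u(x')-\Ns u(x)}{|x'-x|}=\int_\Omega u(y)\left(\frac{x_1+x_1'}2-y_1\right)W(x,x',y)\,dy,
\end{equation}
where
\[
W(x,x',y)\coloneqq c_{n,s}(n+2s)\int_0^1\bigl((1-\tau)|x-y|^2+\tau|x'-y|^2\bigr)^{-\frac{n+2s+2}2}\,d\tau .
\]
The function $W$ is positive and symmetric in $x,x'$. It is continuous on the compact set $\Gamma_t\times\Gamma_t\times\overline\Omega$, including the points where $x=x'$.

Choose $e_1$-chords $(x^k,x'^{\,k})$ that approach the supremum $\lambda$. Along a subsequence they converge to a pair $(\bar x,\sigma_\lambda(\bar x))$ of points of $\Gamma_t$, which may coincide. The weight $w(y)\coloneqq W(\bar x,\sigma_\lambda(\bar x),y)$ satisfies $w\circ\sigma_\lambda=w$. Passing to the limit in~\eqref{eq:quotient} and folding the integral across $\partial H_\lambda$, we find
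\begin{equation}\label{eq:key}
\begin{split}
\lim_{k\to\infty}\frac{\Ns u(x'^{\,k})-\Ns u(x^k)}{|x'^{\,k}-x^k|}
&=\int_\Omega u(y)\,(\lambda-y_1)\,w(y)\,dy\\
&=\int_{H_\lambda}\bigl(u(\sigma_\lambda(y))-u(y)\bigr)(y_1-\lambda)\,w(y)\,dy .
\end{split}
\end{equation}
The left-hand side is zero by~\eqref{eq:over}, and the last integrand is non-negative by~\eqref{eq:order}. Hence $u\circ\sigma_\lambda=u$ a.e. The center of mass of $u$ therefore lies on $\partial H_\lambda$, and~\eqref{eq:center} gives $\lambda=0$.
\end{proof}

\begin{remark}
The hypothesis $t<r_\Omega$ is used only through Lemma~\ref{lem:ball}, here and in the next two sections. In all three theorems it can be replaced by the assumption that $\R^n\setminus\overline\Omega$ is a union of open balls of radius~$t$.
\end{remark}

\section{Proof of stability for the torsion problem}\label{sec:stability}

\begin{proof}[Proof of Theorem~\ref{th:stability} for problem~\eqref{eq:torsion}]
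We keep the notation of Section~\ref{sec:symmetry}. Neither~\eqref{eq:order} nor~\eqref{eq:key} depends on~\eqref{eq:over}. Since $|x-y|\le\diam(\Omega)+t$ for $x\in\Gamma_t$ and $y\in\Omega$, we have
\[
w\ge w_0\coloneqq\frac{c_{n,s}(n+2s)}{(\diam(\Omega)+t)^{n+2s+2}}
\]
in $\Omega$, and by symmetry in $\sigma_\lambda(\Omega)$. The last integrand in~\eqref{eq:key} is non-negative and vanishes outside these two sets. We may thus replace $w$ by $w_0$ there and unfold the integral again. By~\eqref{eq:center},
\[
[\Ns u]_{\Gamma_t}\ge w_0\int_\Omega u(y)\,(\lambda-y_1)\,dy=w_0\,\lambda\,\|u\|_{L^1(\Omega)} .
\]
So $\lambda(\omega)\le\eta\coloneqq[\Ns u]_{\Gamma_t}/(w_0\|u\|_{L^1(\Omega)})$ for every $\omega$. As $|y-z|\le|y|+|z|$, inequality~\eqref{eq:chord} yields $|y|-|z|\le2\eta$ for all $y\in\Omega$ and $z\notin\overline\Omega$. In other words,
\[
R-r\le2\eta,\qquad\text{where }R\coloneqq\sup_{y\in\Omega}|y|,\quad r\coloneqq\inf_{z\notin\overline\Omega}|z| .
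\]
If $r>0$, then $B_r(0)\subseteq\Omega\subseteq B_R(0)$ and $\rho(\Omega)\le2\eta$. If $r=0$, then $\rho(\Omega)\le\diam(\Omega)\le2R\le4\eta$.
\end{proof}

\begin{remark}
For the torsion problem the constant is controlled by the geometry of $\Omega$. The Cauchy--Schwarz inequality gives $(\int\phi)^2=\E(u,\phi)^2\le\|u\|_{L^1(\Omega)}\E(\phi,\phi)$ for $\phi\in\Hs$. If $\Omega$ contains a ball of radius $\mathfrak r$, a rescaled bump function $\phi$ shows that $\|u\|_{L^1(\Omega)}\ge c\,\mathfrak r^{\,n+2s}$, with $c>0$ depending only on $n$ and $s$.
\end{remark}

\section{Generalization to semilinear equations}\label{sec:general}

Apart from the facts that $u\ge0$ and $u\not\equiv0$, the equation was used only to pass from~\eqref{eq:inclusion} to~\eqref{eq:order}. For~\eqref{eq:semilinear} this step is known, and is usually based on the strong and the small-volume maximum principles~\cite{fj,gsw,jw}. We obtain it from~\eqref{eq:twopoint} and the compactness of the embedding $\Hs\subseteq L^2(\R^n)$, which is \cite[Theorem~7.1]{dpv} applied in a ball containing~$\Omega$.

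\begin{proof}[Proof of Theorem~\ref{th:semilinear}, and of Theorem~\ref{th:stability} for problem~\eqref{eq:semilinear}]
It suffices to prove~\eqref{eq:order}. For $\mu\ge\lambda$, define $v_\mu$, $\phi_\mu$ and $\kappa_\mu$ as in the proof of Lemma~\ref{lem:comparison}, with $H=H_\mu$. Identity~\eqref{eq:twopoint} still holds, and $\phi_\mu\in\Hs$ by~\eqref{eq:inclusion}. Let $L$ be the Lipschitz constant of $f$ on $[0,\|u\|_{L^\infty}]$. Since $\phi_\mu$ is odd, and $|v_\mu|=|\phi_\mu|$ wherever $\phi_\mu\neq0$,
\[
\E(v_\mu,\phi_\mu)=-2\int f(u)\,\phi_\mu=\int\bigl(f(u\circ\sigma_\mu)-f(u)\bigr)\phi_\mu\ge-L\|\phi_\mu\|_{L^2}^2 .
\]
Thus~\eqref{eq:twopoint} gives
\begin{equation}\label{eq:energy}
\E(\phi_\mu,\phi_\mu)+2c_{n,s}\iint_{H_\mu\times H_\mu}v_\mu^+(x)\,|\phi_\mu(y)|\,\kappa_\mu(x,y)\,dx\,dy\le L\|\phi_\mu\|_{L^2}^2 .
\end{equation}

Suppose that~\eqref{eq:order} fails, that is, $\phi_\lambda\ne0$. The function $\mu\mapsto\|\phi_\mu\|_{L^2}$ is continuous and vanishes for large $\mu$. Hence $m\coloneqq\sup\{\mu\ge\lambda\mid\phi_\mu\ne0\}$ is finite, $m>\lambda$ and $\phi_m=0$. Take $\mu_k\to m$ with $\phi_{\mu_k}\neq0$.

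By~\eqref{eq:energy}, the functions $\psi_k\coloneqq\phi_{\mu_k}/\|\phi_{\mu_k}\|_{L^2}$ are bounded in $\Hs$. Along a subsequence, $\psi_k\to\psi$ and $v_{\mu_k}\to v_m$ in $L^2(\R^n)$ and a.e. The limit $\psi$ has norm $1$ and is odd with respect to $\sigma_m$, so it is not zero in $H_m$. Divide~\eqref{eq:energy} by $\|\phi_{\mu_k}\|_{L^2}$, which tends to $0$. Fatou's lemma gives
\[
\iint_{H_m\times H_m}v_m^+(x)\,|\psi(y)|\,\kappa_m(x,y)\,dx\,dy=0 .
\]
Therefore $v_m^+=0$ in $H_m$. Together with $\phi_m=0$, this means $u\circ\sigma_m=u$.

Since $\Omega=\{u>0\}$ up to a null set, it follows that $\int_\Omega(y_1-m)\,dy=0$. But~\eqref{eq:inclusion} with $\mu=\lambda$ implies $\int_\Omega(y_1-\lambda)\,dy\le0$. This contradicts $m>\lambda$.
\end{proof}

\end{document}
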